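\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prpstn}[thrm]{Proposition}
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{crllr}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[thrm]{Fact}

\def\rank{\mathsf{rank}}
\def\crank{\mathsf{crank}}
\def\per{\mathsf{per}}
\def\cl{\mathsf{cl}}
\def\Der{\mathsf{Der}}
\def\inv{^{-1}}
\def\calE{\mathcal{E}}
\let\phi\varphi

\begin{document}

\title{On the complexity of computing the primitivity rank in a free group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{20E05, 20F10, 68Q17, 68Q27}
\keywords{free groups, primitivity rank, inverse automata, one-relator
groups, algorithms}

\begin{abstract}
The primitivity rank $\pi(w)$ of an element $w$ of a free group is the
least rank of a subgroup containing $w$ as a non-primitive element.
Known methods decide whether $\pi(w)\le k$ in time $\ell^{O(k)}$, where
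$\ell$ is the length of $w$. We give an algorithm that runs in time
$2^{O(k^5)}\ell^{O(1)}$. We also show that the problem is NP-complete
when $k$ and the ambient group are part of the input, and that $\pi(w)$
is NP-hard to approximate within any constant factor. Finally, we show
that the $w$-subgroups of Louder and Wilton need not be unique, even
when $\pi(w)=3$.
\end{abstract}

\maketitle

An element of a free group is \emph{primitive} if it belongs to a basis.
Recognizing primitive elements is one of the oldest algorithmic problems
about free groups. It was solved by Whitehead, and Roig, Ventura and
Weil \cite{RVW} showed that it can be solved in time polynomial in both
the length of the word and the rank of the group. We refer to \cite{LS}
for the standard properties of free groups used below.

Puder \cite{Puder} turned this notion into a numerical invariant. The
\emph{primitivity rank} $\pi(w)$ of an element $w\ne1$ of a free group
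$F$ is the least rank of a subgroup of $F$ that contains $w$ as a
non-primitive element. It is infinite if $w$ is primitive in $F$, and at
most $\rank(F)$ otherwise. It controls the average number of fixed points
of $w$ evaluated on random permutations \cite{PP}, and through this, the
expansion of random graphs \cite{Expansion}. It is also central in the
theory of one-relator groups. Louder and Wilton \cite{LW} proved that
$\pi(w)$ is the least rank of a non-free subgroup of
$F/\langle\!\langle w\rangle\!\rangle$, and Linton \cite{Linton} proved
that this group is hyperbolic if $\pi(w)\ge3$.

The subgroups that achieve the minimum in the definition of $\pi(w)$ are
called \emph{critical}, and the maximal critical subgroups are called
\emph{$w$-subgroups}. Louder and Wilton showed that there is only one
$w$-subgroup if $\pi(w)\le2$, and left the general case open.
Uniqueness holds for generic words (Kapovich \cite{Kapovich}) and for all
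the words enumerated by Cashen and Hoffmann \cite{CH}.

Our subject is the cost of computing $\pi(w)$ and the $w$-subgroups. The
available methods are polynomial in the length $\ell$ of $w$ when the
rank of $F$ is fixed, but the degree of the polynomial grows with that
rank, see Section~\ref{known}. We remove this dependency: $\pi(w)$ and
all the $w$-subgroups can be computed in time
$2^{O(\pi(w)^5)}\ell^{O(1)}$, with absolute constants
(Theorem~\ref{fpt}). On the other hand, unless $\mathrm P=\mathrm{NP}$,
the first factor cannot be made polynomial, even if we only ask for
$\pi(w)$ up to a constant factor (Theorem~\ref{hard}). The words used in
this proof can have any positive number of $w$-subgroups, and we also
give a word of length 20 and primitivity rank 3 for which uniqueness
fails (Section~\ref{counting}).

Our starting point is the idea of Silva and Weil \cite{SW} for deciding
the free factor relation. They look for an extension of a subgroup by
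identifying two states of its automaton at a time, and the rank bounds
the depth of this search. We keep their search tree and reduce its
width. We show in Section~\ref{arcs} that it is enough to identify
states taken from a set of polylogarithmic size, which can be computed
without knowing the extension. A theorem of Jaikin-Zapirain \cite{JZ}
then ensures that each correct identification makes progress. We have not
tried to optimize the exponents.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}

Throughout, $F$ is the free group on a finite alphabet $A$, and $w$ is a
reduced word of length $\ell\ge1$.

\subsection{On inverse automata}

A finitely generated subgroup $H\le F$ is represented by its reduced
inverse automaton, or Stallings graph, $\Gamma(H)$, see
\cite{Stallings,SW}. This is a finite connected $A$-labeled graph with an
initial state $q_0$, whose fundamental group at $q_0$ is identified with
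$H$. We count an edge and its inverse as a single edge. A word labels at
most one path from a given state, and every state other than $q_0$ has
degree at least 2. The state reached from $q_0$ by reading $u$ is
identified with the coset $Hu$.

If $H\le K$, then $Hu\mapsto Ku$ defines a homomorphism
$\phi\colon\Gamma(H)\to\Gamma(K)$. Its image represents a free factor of
$K$ containing $H$. So if $H$ lies in no proper free factor of $K$, then
$\Gamma(K)$ is one of the finitely many quotients of $\Gamma(H)$.

Following \cite{SW}, an \emph{i-step} consists in identifying two
distinct states $Hu$ and $Hv$ and reducing the result. It produces
$\Gamma(\langle H,uv\inv\rangle)$. The subgroup
$\langle H,uv\inv\rangle$ is contained in $K$ if and only if $\phi$ maps
the two states to the same state.

We use one criterion for primitivity and one for non-primitivity.

\begin{fact}\label{once}
Suppose that a loop $g$ at the base point of a connected graph $\Gamma$
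traverses an edge $\varepsilon$ exactly once. Then
$\Gamma\setminus\varepsilon$ is connected, and the fundamental group of
$\Gamma$ is the free product of $\langle g\rangle$ and the fundamental
group of $\Gamma\setminus\varepsilon$.
\end{fact}

\begin{fact}\label{derivation}
Let $K$ be a free group and let $\chi\colon K\to\mathbb C^*$ be a
homomorphism. A \emph{$\chi$-derivation} is a map
$\delta\colon K\to\mathbb C$ such that
$\delta(uv)=\delta(u)+\chi(u)\delta(v)$. Its values on a basis can be
chosen freely. Therefore an element at which all $\chi$-derivations vanish
is not primitive in $K$. Note that $\delta(g^2)=(1+\chi(g))\delta(g)$, and
that $\delta(hgh\inv)=\chi(h)\delta(g)$ if $\chi(g)=1$.
\end{fact}

\subsection{On critical subgroups}

Call a subgroup a \emph{witness} if it contains $w$ as a non-primitive
element. A subgroup $K$ is \emph{pure} if $g^m\in K$ with $m\ge1$ implies
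$g\in K$. The following properties are well known, see \cite{Puder,LW}.

\begin{fact}\label{critical}
If $K$ is critical, then no proper free factor of $K$ contains $w$, and the
loop labeled $w$ traverses every edge of $\Gamma(K)$ at least twice. If $K$
is a $w$-subgroup, then every subgroup properly containing $K$ has greater
rank, and $K$ is pure.
\end{fact}

\begin{proof}
If $w$ lies in a proper free factor of the critical subgroup $K$, then $w$
is primitive in that factor, which has smaller rank, and hence in $K$.
This is impossible. So every edge is traversed, and it is traversed at
least twice by Fact~\ref{once}.

A free factor of a group $L$ meets each subgroup of $L$ in a free factor of
that subgroup. Hence every subgroup containing a witness is a witness,
which proves the statement on ranks. Finally, if $g^m\in K$, then a basis
of $K$ together with $g$ satisfies a non-trivial relation. So
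$\langle K,g\rangle$ has rank at most $\rank(K)$, and $g\in K$.
\end{proof}

In particular there are finitely many critical subgroups, and each of them
lies in a $w$-subgroup. They only involve letters that occur in $w$, so we
may assume that $|A|\le\ell$.

\subsection{On closed subgroups}

Let $\crank(H)$ be the least rank of a subgroup of $F$ containing $H$. Let
$D$ be the free skew field on $A$ over $\mathbb Q$, which contains the group
algebra of $F$. The maps $\delta\colon F\to D$ such that
$\delta(uv)=\delta(u)+u\delta(v)$ form a right $D$-vector space of
dimension $|A|$. Let $\Der(H)$ be the subspace of those that vanish on $H$.

\begin{thrm}[Jaikin-Zapirain \cite{JZ}]\label{jz}
If $H\le F$ is finitely generated, then
$\dim\Der(H)=|A|-\crank(H)$.
\end{thrm}

This is a reformulation of the $L^2$-subgroup rigidity of free groups. That
result provides, for $H\ne1$, a subgroup $\tilde H\ge H$ such that
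$H_1(H;D)\to H_1(\tilde H;D)$ is onto and $H_1(\tilde H;D)\to H_1(F;D)$ is
one-to-one. (The skew field of $L^2$-theory is identified with $D$ in
\cite{Linnell}.) Now $\Der(H)$ is isomorphic to the kernel of
$H^1(F;D)\to H^1(H;D)$, so it has dimension $|A|-\rank(\tilde H)$. It also
has dimension at least $|A|-\rank(L)$ for each $L\ge H$, and hence
$\rank(\tilde H)=\crank(H)$.

The \emph{closure} $\cl(H)$ is the subgroup on which all the elements of
$\Der(H)$ vanish, and $H$ is \emph{closed} if $H=\cl(H)$. Clearly $\cl(H)$
is closed, and $H\le K$ implies $\cl(H)\le\cl(K)$.

We also use the following result \cite{GGOW,IQS}: the rank over $D$ of a
matrix whose entries are polynomials of degree at most 1 in the letters,
with integer coefficients, can be computed in deterministic polynomial
time. The next statement is a direct consequence of these two theorems.

\begin{prpstn}\label{closure}
Let $H$ be finitely generated. Then $\cl(H)$ is the largest subgroup of rank
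$\crank(H)$ containing $H$. Its automaton is a quotient of $\Gamma(H)$, and
it can be computed from $\Gamma(H)$ in polynomial time.
\end{prpstn}

\begin{proof}
Consider the subgroups $L\ge H$ of rank $\crank(H)$. For each of them,
$\Der(L)=\Der(H)$ by comparing dimensions, so $L\le\cl(H)$. No proper free
factor of $L$ contains $H$, so $\Gamma(L)$ is a quotient of $\Gamma(H)$ and
there are finitely many such $L$. If $S$ is a finite subset of $\cl(H)$,
then $\crank(\langle H,S\rangle)=\crank(H)$ by Theorem~\ref{jz}, so $S$ lies
in one of the subgroups $L$. It follows that one of them is $\cl(H)$.

Two states of $\Gamma(H)$ have the same image in $\Gamma(\cl(H))$ if and
only if the i-step identifying them leaves $\crank$ unchanged. So it is
enough to compute $\crank$. Take unknowns $\delta(a)$ for the letters $a$
and $f(q)$ for the states $q$, with the equations $f(q_0)=0$ and
$f(p)=\delta(a)+af(q)$ for each $a$-labeled edge from $p$ to $q$. The space
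of solutions is isomorphic to $\Der(H)$, with $f(p)$ the value of $\delta$
on the label of any path from $p$ to $q_0$. The coefficients have degree at
most 1, so the dimension is computable in polynomial time.
\end{proof}

Thus $H$ is closed if and only if every subgroup properly containing it has
greater rank. In particular, the $w$-subgroups are exactly the closed
critical subgroups.

\subsection{On the complexity of the known algorithms}\label{known}

Given $\Gamma(K)$ with $w\in K$, a spanning tree provides a basis of $K$ in
which $w$ has length at most $\ell$. So one can test in polynomial time
whether $K$ is a witness \cite{RVW}.

Puder \cite{Puder} computes $\pi(w)$ by examining all the quotients of
$\Gamma(\langle w\rangle)$. One can do better when the rank is small. A
critical subgroup of rank $k$ is reached from $\Gamma(\langle w\rangle)$ by
at most $k$ i-steps \cite{SW,Puder}, and there are fewer than $\ell^2$
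choices for each of them. This decides whether $\pi(w)\le k$ in time
$\ell^{2k+O(1)}$. We know of no earlier algorithm whose exponent is
independent of $k$, and of no earlier hardness result for $\pi$. For a
related invariant, the commutator length, the decision problem was shown to
be NP-complete by Heuer \cite{Heuer}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A close look at the arcs of inverse automata}\label{arcs}

Fix $k\ge2$ and a non-trivial subgroup $P$ of rank at most $k$, such that
$\Gamma(P)$ has at most $\ell$ edges. We first define a small set $C$ of
states of $\Gamma(P)$. We then show that it contains a correct i-step
towards each extension of $P$ that concerns us. The argument treats highly
periodic factors separately from the others, as is usual in string
algorithms (see for instance \cite{KK}).

An integer $\rho\ge1$ is a \emph{period} of a word $z$ if any two letters of
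$z$ at distance $\rho$ are equal. The least period is written $\per(z)$.

\begin{fact}\label{periods}
If two intervals of a word have period $\rho$ and share at least $\rho$
letters, then their union has period $\rho$. By the theorem of Fine and
Wilf \cite{FW}, every factor of $z$ of length at least $2\,\per(z)$ has
least period $\per(z)$.
\end{fact}

The \emph{nodes} of an automaton are $q_0$ and the states of degree at least
3. An \emph{arc} is a non-empty reduced path from a node to a node, with no
node in its interior. Arcs are oriented, and the length and periods of an
arc are those of its label. In rank at most $k$, the Euler characteristic
shows that there are at most $2k$ nodes and at most $6k$ arcs.

The \emph{positions} of an arc $x$ are the integers $0,\ldots,|x|$. Each
position designates a state, and distinct non-zero positions designate
distinct states. We write $x[p,q]$ for the word read between positions $p$
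and $q$.

Let $x$ be an arc of $\Gamma(P)$, let $p$ be a position, and let $t\ge1$ be
a power of 2 with $p+t\le|x|$. A \emph{shift} takes $p$ to $p+t$. A
\emph{slide} takes $p$ to the largest $q$ such that $x[p,q]$ has period
$\per(x[p,p+t])$. A \emph{move} is a shift, a slide, or the mirror image of
one of these, going from right to left. Let $R_n(x)$ be the set of positions
reached from $0$ in at most $n$ moves. We set
$$\mu=2k+2,\quad M_j=(6k+12)^j,\quad M=M_{6k},$$
$$d=\lceil\log_2M\rceil+9,\quad N=6k(\mu+1)d,$$
so that $N=O(k^3\log k)$.

Given arcs $x,x'$, positions $p\in R_N(x)$ and $p'\in R_N(x')$, and a power
$t$ of 2, consider the first position $p''\ge p'$ of $x'$ at which an
occurrence of $x[p,p+t]$ starts. If it exists, we call it a \emph{match}.
Let $C=C_k(P)$ be the set of states obtained by at most two moves from a
match or from an element of some $R_N(x)$.

\begin{fact}\label{size}
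Let $B=4\log_2\ell+5$. There are fewer than $B$ moves from each position, so
$|R_N(x)|\le B^N$ and $|C|=O(k^2B^{2N+3})$. The set $C$ can be computed in
time polynomial in $k$ and $\ell$, since there are only $O(\ell)$ positions
in all.
\end{fact}

\begin{fact}\label{approach}
Let $p\in R_n(x)$ and let $t$ be a power of 2. Every set of $t$ consecutive
positions of $x$, all within distance $132Mt$ of $p$, meets $R_{n+d-1}(x)$.
Indeed it contains a position $p\pm jt$ with $0\le j\le132M$, and $j$ has at
most $d-1$ binary digits.
\end{fact}

For the rest of this section, let $K\ge P$ be a subgroup of rank at most
$k$, and let $\phi\colon\Gamma(P)\to\Gamma(K)$ be the homomorphism. It maps
nodes to nodes and reduced paths to reduced paths. So the image of an arc
$x$ is a concatenation of arcs of $\Gamma(K)$. This cuts $x$ into intervals,
which we call \emph{blocks}. The \emph{type} of a block is the arc of
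$\Gamma(K)$ onto which it is mapped.

\begin{lmm}\label{peel}
If $P$ is not a free factor of $K$, then there is a non-empty set $X$ of
arcs of $\Gamma(P)$, closed under reversal, such that no type occurs exactly
once among the blocks of the arcs in $X$.
\end{lmm}

\begin{proof}
Suppose that there is no such set. Start from the set of all arcs, and
repeatedly remove an arc containing the only remaining block of some type,
together with its reverse. This gives a list $x_1,\ldots,x_m$ of the arcs up
to reversal, and edges $\varepsilon_1,\ldots,\varepsilon_m$ of $\Gamma(K)$,
such that $\varepsilon_i$ is traversed exactly once by $\phi(x_i)$ and is
not traversed by $\phi(x_j)$ for $j>i$.

The edges of $\Gamma(K)$ form a basis of its fundamental groupoid. Replacing
$\varepsilon_1$ by $\phi(x_1)$, then $\varepsilon_2$ by $\phi(x_2)$, and so
on, is a sequence of Nielsen transformations. So $K$ is the fundamental
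group of a graph in which the $\phi(x_i)$ are distinct edges. This graph is
obtained from $\Gamma(P)$, with each $x_i$ viewed as one edge, by
identifying vertices and adding vertices and edges. No edges are identified,
so $P$ is a free factor of $K$.
\end{proof}

From now on we assume that $K$ is pure. A \emph{collision} is a pair of
distinct states of $C$ with the same image under $\phi$. The first way to
find one is to locate two blocks of the same type, with an error
proportional to their period.

\begin{lmm}\label{sync}
Consider two distinct blocks of type $e$, starting at position $\alpha$ of
$x$ and at position $\alpha'$ of $x'$. Suppose that $\alpha$ and $\alpha'$
are within distance $8M\,\per(e)$ of $R_n(x)$ and $R_n(x')$ respectively,
where $n+d\le N$. Then there is a collision.
\end{lmm}

\begin{proof}
For $0\le j\le|e|$, the states at $\alpha+j$ and $\alpha'+j$ have the same
image. They are distinct, since otherwise the two blocks would coincide by
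determinism. So it is enough to find one such pair in $C$.

Let $L=\per(e)$. If $L<8$, then $\alpha$ and $\alpha'$ are in $C$ by
Fact~\ref{approach} with $t=1$. Otherwise, let $t$ be the power of 2 such
that $L/8<t\le L/4$. By Fact~\ref{approach} there is $p\in R_N(x)$ with
$\alpha+t\le p<\alpha+2t$. The word $z=x[p,p+t]$ lies in the first block,
so it also occurs in $x'$ at position $p^*=\alpha'+(p-\alpha)$. By
Fact~\ref{approach} applied to $t/2$, there is $p'\in R_N(x')$ with
$p^*-t/2<p'\le p^*$. Let $p''$ be the match defined by $p$, $p'$ and $t$.
Then $p'\le p''\le p^*$, and if $p''=p^*$ we are done.

If $p''<p^*$, then $p^*-p''$ is a period of $z$, so $\rho=\per(z)$ is less
than $t/2$. By Fact~\ref{periods}, $x'[p'',p^*+t]$ has period $\rho$. The arc
$e$ does not have period $\rho$, because $\rho<L$. Hence, when we extend the
occurrence of $z$ at $p$ as far as possible with period $\rho$, the extension
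stops on at least one side at a position $\alpha+j$ with $0<j<|e|$. In the
second block, the extension of $x'[p'',p^*+t]$ stops at $\alpha'+j$. If this
happens on the right, one slide takes $p$ to $\alpha+j$ and $p''$ to
$\alpha'+j$. If it happens on the left, we use a shift by $t$ followed by a
mirror slide.
\end{proof}

The second way is to locate many blocks of the same highly periodic type. Say
that an arc $e$ of $\Gamma(K)$ is \emph{periodic} if $|e|\ge8\,\per(e)$. In
that case, let $u$ be the prefix of length $\per(e)$ of its label. Then $u$
is cyclically reduced and is not a proper power. Let $\Pi_e$ be the longest
path, finite or infinite, that starts with $e$ and is labeled by a prefix of
$uuu\cdots$. If $e$ and $e'$ are periodic with the same least period, we
write $e\prec e'$ if $\Pi_e$ traverses $e'$ at some time after its initial
traversal of $e$. Finally, the \emph{reach} of a block of type $e$, starting
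at position $\alpha$ of $x$, is the largest $q$ such that $x[\alpha,q]$ has
period $\per(e)$.

\begin{lmm}\label{runs}
The relation $\prec$ is a strict partial order. Moreover, let $e$ be periodic
and let $x$ be an arc of $\Gamma(P)$.
\begin{enumerate}
\item Suppose that a block of type $e$ of $x$ contains an interval
$[\gamma,\gamma+s]$, where $s\ge8\,\per(e)$ and $\gamma$ is within distance
$Ms$ of $R_n(x)$. Then its reach lies in $R_{n+d}(x)$.
\item If $\mu$ distinct blocks of type $e$ of $x$ have their reach in
$R_N(x)$, then there is a collision.
\end{enumerate}
\end{lmm}

\begin{proof}
If $e\prec e'$, then $\Pi_{e'}$ is a tail of $\Pi_e$, so $\prec$ is
transitive. Suppose that $e\prec e$, the second traversal starting after $T$
letters. Then $uuu\cdots$ has period $T$, so $|u|$ divides $T$, and a power
of $u$ labels a loop at the origin of $e$. Since $K$ is pure, $u$ itself
labels a loop there. This is impossible, because the path labeled $u$ ends
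in the interior of $e$.

(1) Let $t$ be the power of 2 such that $s/4<t\le s/2$. By
Fact~\ref{approach} there is $p\in R_{n+d-1}(x)$ with
$\gamma\le p<\gamma+t$. The word $x[p,p+t]$ lies in the block, and it has
least period $\per(e)$ by Fact~\ref{periods}. So a slide takes $p$ to the
reach.

(2) Let $q$ be the reach of a block of type $e$. Its image lies on $\Pi_e$,
and we claim that it is a node or the last state of $\Pi_e$. This is clear
if $q=|x|$. If $q<|x|$ and $\Pi_e$ continues, then $\Pi_e$ and $\phi(x)$
arrive by the same edge and leave by different letters. As both paths are
reduced, the state has degree at least 3, which proves the claim.

If two distinct blocks of type $e$ of $x$ had the same reach, we would have
$e\prec e$. So we have $\mu=2k+2$ distinct states of $C$, with at most $2k+1$
possible images.
\end{proof}

Next we treat a long interval made of short blocks. A block \emph{overlaps}
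an interval if they have an edge in common.

\begin{lmm}\label{dense}
Let $j\le6k$ and $n+jd\le N$. Let $p\in R_n(x)$, and let $s\ge1$ be an integer
with $p+M_js\le|x|$. Suppose that the types of the blocks overlapping
$[p,p+M_js]$ belong to a set $\calE$ of at most $j$ arcs, all of length at
most $s$. Then there is a collision.
\end{lmm}

\begin{proof}
We use induction on $j$. The set $\calE$ cannot be empty, so there is nothing
to prove for $j=0$. Let $e$ be a longest arc in $\calE$. Replacing $s$ by
$|e|$ shortens the interval and preserves the hypotheses, so we assume that
$s=|e|$.

Suppose that the interval contains $\mu$ blocks of type $e$. They all start
within distance $Ms$ of $p$. If $e$ is periodic, Lemma~\ref{runs} gives a
collision. If not, then $s<8\,\per(e)$ and Lemma~\ref{sync} gives one.

Otherwise at most $\mu+1$ blocks of type $e$ overlap the interval. They leave
at most $\mu+2$ gaps, of total length at least $(M_j-\mu-1)s$. Since
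$M_j=3(\mu+2)M_{j-1}$, one gap has length at least $(M_{j-1}+1)s$. By
Fact~\ref{approach}, one of the first $s$ positions of this gap lies in
$R_{n+d}(x)$. The induction hypothesis applies to that position and to
$\calE\setminus\{e\}$.
\end{proof}

\begin{prpstn}\label{key}
Let $P\le K$ be non-trivial subgroups of rank at most $k$. If $K$ is pure and
$P$ is not a free factor of $K$, then two distinct states of $C_k(P)$ have
the same image in $\Gamma(K)$.
\end{prpstn}

\begin{proof}
Suppose that there is no collision. Let $X$ be given by Lemma~\ref{peel}, and
let $\calE$ be the set of types of the blocks of the arcs in $X$. Let $L$ be
the maximum of $\per(e)$ for $e\in\calE$, and let $s=8L$. An arc in $\calE$,
or a block of that type, is \emph{long} if its length is at least $s$. Long
arcs are periodic.

We choose $e_0\in\calE$ with $\per(e_0)=L$ as follows. If there are long arcs
with least period $L$, we take one that is $\prec$-minimal among them.
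Otherwise the choice is arbitrary. The arcs in $X$ contain two blocks of
type $e_0$. By Lemma~\ref{sync}, we obtain a contradiction if we show that
each of them starts within distance $Ms$ of $R_{6k\mu d}(x)$, where $x$ is the
arc containing it.

So let such a block start at position $\alpha_0$ of $x\in X$. We construct
positions $0=p_0<p_1<\cdots$ with
$$p_i\in R_{id}(x)\qquad\text{and}\qquad p_i\le\alpha_0+s,$$
and we stop as soon as $|p_i-\alpha_0|\le Ms$.

Suppose that $i<6k\mu$ and that we have not stopped at $p_i$, so that
$p_i+Ms<\alpha_0$. By Lemma~\ref{dense}, some long block overlaps
$[p_i,p_i+Ms]$. Let $e$ be its type, $\alpha$ its starting position and
$p_{i+1}$ its reach. Then $\alpha<\alpha_0$ and $p_{i+1}>p_i$. The block
contains an interval of length $s$ starting within distance $Ms$ of $p_i$, so
$p_{i+1}\in R_{(i+1)d}(x)$ by Lemma~\ref{runs}~(1).

We must check that $p_{i+1}\le\alpha_0+s$. If not, then
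$x[\alpha,\alpha_0+s]$ has period $\per(e)$, which is at most $L$. There are
two cases.

\smallskip\noindent\textit{Case 1: $e_0$ is not long.}
The label of $e_0$ is a factor of $x[\alpha,\alpha_0+s]$, so
$L\le\per(e)$. Thus $e$ is a long arc with least period $L$, contrary to the
choice of $e_0$.

\smallskip\noindent\textit{Case 2: $e_0$ is long.}
By Fact~\ref{periods}, $x[\alpha_0,\alpha_0+s]$ has least period $L$, so
$\per(e)=L$. By the same fact, the period $L$ extends from $\alpha$ to the
end of the block of type $e_0$. Thus $e\prec e_0$, again contrary to the
choice of $e_0$.

\smallskip
Finally, the construction must stop at some $i<6k\mu$. Otherwise
$p_1,\ldots,p_{6k\mu}$ are the reaches of distinct long blocks of $x$, and
$\mu$ of these blocks have the same type. Lemma~\ref{runs}~(2) would then
give a collision.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Computing the primitivity rank}

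\subsection{Deciding whether $\pi(w)\le k$}

Let $k\ge2$. We build a tree whose vertices are closed subgroups containing
$w$. The root is $\cl(\langle w\rangle)$, which has rank 1. A vertex $P$ has no
children if it is a witness or if it has rank $k$. Otherwise, for each pair of
distinct states in $C_k(P)$, we perform the corresponding i-step and take the
closure of the result. These closures are the children of $P$.

A child of $P$ has rank at most $\rank(P)+1$ by Proposition~\ref{closure}, and
greater than $\rank(P)$ because $P$ is closed. So the tree has depth less than
$k$. All the automata in the tree are quotients of
$\Gamma(\langle w\rangle)$, and hence have at most $\ell$ edges.

\begin{prpstn}\label{found}
If $\pi(w)\le k$, then every $w$-subgroup occurs in the tree.
\end{prpstn}

\begin{proof}
Let $K$ be a $w$-subgroup. It is closed, so it contains the root. Let $P$ be a
vertex of greatest depth among those contained in $K$, and suppose that
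$P\ne K$. Since $P$ is closed, $\rank(P)<\rank(K)=\pi(w)\le k$. In particular
$P$ is not a witness. By Fact~\ref{critical}, $K$ is pure and $P$ is not a free
factor of $K$. By Proposition~\ref{key}, an i-step between two states of
$C_k(P)$ produces a subgroup of $K$. Its closure is a child of $P$ contained in
$K$, a contradiction.
\end{proof}

Thus $\pi(w)\le k$ if and only if the tree contains a witness. In that case
the witnesses of least rank in the tree are exactly the $w$-subgroups.

By Fact~\ref{size}, the tree has at most $B^h$ vertices, where
$h=O(kN)=O(k^4\log k)$. If $B\le h^2$, then $B^h\le h^{2h}=2^{O(k^5)}$. If
$B>h^2$, then $B^h\le B^{\sqrt B}=O(\ell)$. Constructing a vertex, testing
whether it is a witness and computing its set $C_k$ take time polynomial in
$k$ and $\ell$, by Proposition~\ref{closure}, Section~\ref{known} and
Fact~\ref{size}. To compute $\pi(w)$, we first test whether $w$ is primitive in
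$F$, and if it is not, we try $k=2,3,\ldots$ in turn. We have proved the
following.

\begin{thrm}\label{fpt}
There is a deterministic algorithm which, given a word $w$ of length $\ell$ in
a free group and an integer $k\ge1$, decides whether $\pi(w)\le k$ in time
$2^{O(k^5)}\ell^{O(1)}$. If $w$ is not primitive, then $\pi(w)$ and all the
$w$-subgroups can be computed in time $2^{O(\pi(w)^5)}\ell^{O(1)}$. The implied
constants are absolute.
\end{thrm}

\begin{crllr}
There is a constant $c$ such that, in every free group of fixed finite rank,
the primitivity rank can be computed in time $O(\ell^c)$.
\end{crllr}

\subsection{When the rank is part of the input}\label{reduction}

Let $S_1,\ldots,S_m$ be non-empty sets, not necessarily distinct, whose union
is $\{1,\ldots,n\}$. A \emph{cover} is a set $J$ of indices such that the sets
$S_j$ ($j\in J$) have the same union. It is \emph{exact} if these sets are
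pairwise disjoint.

Let $W\ge2$. We use letters $a_i$ and $s_i$ for $1\le i\le n$, and letters
$t_j,b_{j,1},\ldots,b_{j,W}$ for $1\le j\le m$. Let
$$v_j=\Big(\prod_{i\in S_j}a_i\Big)\,b_{j,1}^2\cdots b_{j,W}^2,\qquad
y_i=s_ia_is_i\inv,\qquad z_j=t_jv_jt_j\inv,$$
$$w=y_1\cdots y_n\,z_1^2\cdots z_m^2.$$
Joining several cyclic words by means of new conjugating letters is a standard
device in the study of commutator length \cite{Calegari}.

\begin{prpstn}\label{upper}
For each cover $J$, there is a witness of rank $2n+m+W|J|-1$. For each exact
cover $J$, there is a witness $K_J$ of rank $2n+m+(W-1)|J|$.
\end{prpstn}

\begin{proof}
Take states $q_0,p_1,\ldots,p_m$, and an edge labeled $t_j$ from $q_0$ to $p_j$
for each $j$. For $j\notin J$, attach at $p_j$ a cycle labeled $v_j$. For
$j\in J$, attach at $p_j$ a loop for each letter occurring in $v_j$, and add an
edge labeled $s_i$ from $q_0$ to $p_j$ for each $i\in S_j$.

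If $J$ is exact, this is a reduced inverse automaton, and we let $K_J$ be the
subgroup it represents. For an arbitrary cover, we identify all the states
$p_j$ ($j\in J$) and merge the resulting parallel edges with equal labels.
Counting states and edges gives the stated ranks.

In both cases we apply Fact~\ref{derivation}. Let $\nu_i\ge1$ be the number of
$j\in J$ with $i\in S_j$. Give weight $-2\nu_i$ to the edge labeled $s_i$. Give
weight $-1$ to the loops labeled $b_{j,h}$ for $j\in J$, and to one edge of each
cycle $v_j$ for $j\notin J$. All other edges have weight 1. Let $\chi(g)$ be the
product of the weights along the loop $g$, a weight being inverted when its
edge is traversed backwards.

Then $\chi(y_i)=\chi(z_j^2)=1$. Let $\delta$ be a $\chi$-derivation. If
$j\notin J$, then $\chi(z_j)=-1$, so $\delta(z_j^2)=0$. If $j\in J$, then
similarly $\delta(t_jb_{j,h}^2t_j\inv)=0$. Moreover, for $i\in S_j$, the element
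$y_i$ is the conjugate of $t_ja_it_j\inv$ by $s_it_j\inv$, so
$\delta(y_i)=-2\nu_i\,\delta(t_ja_it_j\inv)$. Therefore
$$\delta(w)=\sum_{i=1}^n\delta(y_i)
-\sum_{j\in J}\sum_{i\in S_j}\frac{\delta(y_i)}{\nu_i}=0,$$
and $w$ is not primitive in the subgroup.
\end{proof}

\begin{prpstn}\label{lower}
For each $w$-subgroup $K$ there is a cover $J$ such that
$$\rank(K)\ge2n+m+(W-1)|J|,$$
and such that $K=K_J$ if $J$ is exact and equality holds.
\end{prpstn}

\begin{proof}
By Fact~\ref{critical}, $w$ traverses every edge of $\Gamma(K)$ at least twice.
So each letter $s_i$ or $t_j$ labels a single edge, and the path labeled $w$
returns to $q_0$ after each factor $y_i$ or $z_j^2$. Since $K$ is pure, all the
$y_i$ and $z_j$ label loops at $q_0$.

Consider these $n+m$ loops. As long as some edge is traversed exactly once in
total by the remaining loops, delete that edge and discard the loop that
traverses it. By Fact~\ref{once}, $K$ is the free product of the cyclic groups
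generated by the discarded loops and of a subgroup containing the remaining
loops. If some $y_i$ were discarded, then $w$ would be primitive in $K$, since
$y_i$ occurs only once in the product defining $w$. So all the $y_i$ remain.

Let $J$ be the set of indices of the remaining $z_j$. The edge labeled $a_i$
in $y_i$ is a loop, and it must also be traversed by some $z_j$ with $j\in J$.
Hence $J$ is a cover. If $j\in J$, the two consecutive occurrences of $b_{j,h}$
in $z_j$ must use the same edge, which is therefore a loop.

Now remove from the whole automaton $\Gamma(K)$ the $n+m$ edges labeled $s_i$
or $t_j$. Let $\kappa$ be the number of connected components of the result, and
let $\beta$ be the sum of their ranks. The end of each edge $s_i$ is in the
component of the end of some edge $t_j$ with $j\in J$, so $\kappa\le m+1$. The
components contain closed paths labeled $a_i$ (all $i$), $b_{j,h}$ ($j\in J$)
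and $v_j$ ($j\notin J$). These labels are linearly independent in the
abelianization of $F$, so $\beta\ge n+W|J|+m-|J|$. Thus
$$\rank(K)=\beta+(n+m)-(\kappa-1)\ge2n+m+(W-1)|J|.$$

Suppose that equality holds and that $J$ is exact. Then $\kappa=m+1$, so $q_0$
and the ends of the edges $t_j$ lie in distinct components. For $j\in J$ and
$i\in S_j$, the $a_i$-loop of $y_i$ is traversed by $z_j$. So the path $v_j$
consists of loops at a single state, which is also the end of the edges $s_i$
($i\in S_j$). For $j\notin J$, the component of the end of $t_j$ is covered by
the closed path $v_j$, and it has rank 1 because the bound on $\beta$ is
attained. As $v_j$ is cyclically reduced and is not a proper power, this
component is a cycle labeled $v_j$. Hence $K=K_J$.
\end{proof}

We use two classical results. It is NP-complete to decide whether a family of
3-element sets has an exact cover \cite{GJ}. It is NP-hard to approximate the
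least size of a cover within any constant factor \cite{BGLR}.

\begin{thrm}\label{hard}
Given an alphabet, a word $w$ and an integer $k$, it is NP-complete to decide
whether $\pi(w)\le k$. For every constant $c\ge1$, it is NP-hard to approximate
$\pi(w)$ within a factor $c$.
\end{thrm}

\begin{proof}
If $\pi(w)\le k$, then the automaton of a critical subgroup has at most $\ell$
edges, and it is a certificate that can be checked in polynomial time
(Section~\ref{known}). So the problem is in NP.

Suppose that all the sets $S_j$ have three elements, and take $W=2$. Every
cover has at least $n/3$ elements, with equality if and only if it is exact. By
Propositions~\ref{upper} and~\ref{lower}, there is an exact cover if and only if
$\pi(w)\le2n+m+n/3$.

Now consider an arbitrary family, let $\tau$ be the least size of a cover, and
take $W=2n+m$. The word $w$ has polynomial length, and the same propositions
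give $W+(W-1)\tau\le\pi(w)\le W+W\tau$. Since $1\le\tau\le W$, we get
$W\tau\le\pi(w)\le2W\tau$. So an approximation of $\pi(w)$ within a constant
factor yields one of $\tau$.
\end{proof}

A group is \emph{$k$-free} if all its subgroups generated by at most $k$
elements are free. By the theorem of Louder and Wilton \cite{LW} quoted in the
introduction, $F/\langle\!\langle w\rangle\!\rangle$ is $k$-free if and only if
$\pi(w)>k$.

\begin{crllr}
Given a one-relator presentation of length $\ell$ and an integer $k$, deciding
whether the group is $k$-free is coNP-complete, and it can be done in time
$2^{O(k^5)}\ell^{O(1)}$.
\end{crllr}

\subsection{The number of $w$-subgroups}\label{counting}

Keep the notation of Section~\ref{reduction}. Suppose that all the sets $S_j$
have the same size and that there is an exact cover. Then the covers of least
size are the exact covers. By Propositions~\ref{upper} and~\ref{lower}, each
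$K_J$ is critical, and each $w$-subgroup is one of the $K_J$. These subgroups
are pairwise incomparable, since $t_jb_{j,1}t_j\inv\in K_J$ if and only if
$j\in J$. So the $w$-subgroups are in bijection with the exact covers.

Taking $n=1$ gives exactly $m$ exact covers. Taking for the $S_j$ the edges of
a graph that has a perfect matching, the exact covers are its perfect
matchings, and counting these is \#P-hard \cite{Valiant}. This proves the
following.

\begin{thrm}
For every $m\ge1$ there is a word $w$ with exactly $m$ $w$-subgroups. Counting
the $w$-subgroups of a given word is \#P-hard.
\end{thrm}

Our last statement shows that the uniqueness theorem of Louder and Wilton for
$\pi(w)\le2$ does not extend to the next value.

\begin{prpstn}
Let $F$ be free on $a,b,c,d$, let $y=aba\inv b\inv$ and $z=cdc\inv d\inv$, and
let $w=y^2zyz$. Then $\pi(w)=3$, and there are at least two $w$-subgroups.
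\end{prpstn}

\begin{proof}
Let $K_1=\langle a,b,z\rangle$ and $K_2=\langle y,c,d\rangle$. We apply
Fact~\ref{derivation}. On $K_1$, let $\chi(a)=\chi(b)=1$ and $\chi(z)=-1$. Every
$\chi$-derivation vanishes at $y$ and at $(yz)^2$, and hence at $w=y(yz)^2$. On
$K_2$, let $\chi(c)=\chi(d)=1$ and let $\chi(y)=\omega$ be a primitive cube root
of 1. Every $\chi$-derivation $\delta$ vanishes at $z$, so
$\delta(w)=(1+\omega+\omega^2)\delta(y)=0$. Thus $K_1$ and $K_2$ are witnesses
of rank 3. They generate $F$, so no subgroup of rank 3 contains both. It remains
to show that every critical subgroup $K$ has rank at least 3.

Let $H=\langle y,z\rangle$ and $P=H\cap K$. Since $(w,yz)$ is a basis of $H$,
the word $w$ is primitive in $P$. So $P$ is not a free factor of $K$, and
Lemma~\ref{peel} provides a set $X$ of arcs of $\Gamma(P)$. The automaton
$\Gamma(P)$ is made of paths labeled $y$ or $z$, with no nodes in their
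interior, which start at states $Ph$ with $h\in H$. Distinct states of this form
have distinct images in $\Gamma(K)$, because $P=H\cap K$.

Suppose that the arcs in $X$ contain a $y$-path, the case of $z$ being
identical. Let $\Delta$ be the union of the images in $\Gamma(K)$ of all the
$y$-paths they contain. Each edge of $\Delta$ is traversed at least twice by
these images. By determinism, it cannot play the same role in two of them. So
each $a$-edge of $\Delta$ occurs both as a first and as a third edge, and each
$b$-edge occurs both as a second and as a fourth edge.

The factors $ab$, $ba\inv$ and $a\inv b\inv$ of $y$ now show that four sets of
states of $\Delta$ coincide: the ends of the $a$-edges, the origins of the
$b$-edges, the ends of the $b$-edges and the origins of the $a$-edges. So every
state of $\Delta$ has degree 4 in $\Delta$, and each component of $\Delta$ has
rank at least 2. The automaton $\Gamma(K)$ also has edges labeled $c$, and it
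has no state of degree 1 because $w$ is cyclically reduced. Therefore
$\rank(K)\ge3$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
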